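\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Pt}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\gm}{\mathfrak{g}}
\newcommand{\grad}{\nabla}
\newcommand{\brak}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ent}{Ent}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Pointwise convergence to equilibrium and two-sided Gaussian bounds in the small noise limit for hypoelliptic stochastic differential equations}
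\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider damped, degenerately forced stochastic differential equations on $\R^d$ with a conservative polynomial nonlinearity, such as Lorenz-96 and the Galerkin Navier--Stokes equations, when the damping and the noise variance are both of size $\eps$. Bedrossian and Liss proved that these systems mix at the optimal rate $\eps$ in weighted total variation. Under weaker hypotheses, we show that the transition density and the stationary density satisfy
\[
\left|\log\big(p^\eps_t(x,y)/f_\eps(y)\big)\right|\le Ke^{-\delta\eps t}(1+|x|^2+|y|^2),\qquad x,y\in\R^d,\quad t\ge\eps^{-1},
\]
with $K,\delta>0$ independent of $\eps\in(0,1]$. This yields hypercontractivity, spectral gaps in $L^q$ of the stationary measure, and decay of relative entropy, all on the optimal time scale. The main step is a Gaussian lower bound that is global in space and uniform in $\eps$. It is derived from Poincar\'e and Sobolev inequalities for subsolutions, which we prove by randomly perturbing a single controlled loop. Finally, we show by example that $f_\eps$ need not have a modulus of continuity that is uniform in $\eps$, which settles a question of Bedrossian and Liss in the negative.
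\end{abstract}

\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section{Introduction}\label{sec:intro}

This paper gives pointwise estimates, uniform in $\eps\in(0,1]$, on the relaxation to equilibrium of the diffusion on $\R^d$
\begin{equation}\label{eq:SDE}
dx_t=-\big(N(x_t)+\eps^\alpha Bx_t+\eps Ax_t\big)\,dt+\sqrt{2\eps}\sum_{j=1}^rZ_j\,dW^{(j)}_t .
\end{equation}
Here $\alpha\ge0$, the $W^{(j)}$ are independent Brownian motions, and the constant vectors $Z_j$ need not span $\R^d$. The nonlinearity $N$ and the linear field $Bx$ preserve both volume and the energy $|x|^2$, while the matrix $A$ dissipates energy. Let $\sigma$ be the $d\times r$ matrix with columns $Z_j$, and write $\grad_Z=\sigma^T\grad$ and $\Delta_Z=\sum_j(Z_j\cdot\grad)^2$. The generator of \eqref{eq:SDE} is
\[
L_\eps=\eps\Delta_Z-(N+\eps^\alpha Bx+\eps Ax)\cdot\grad .
\]
The noise reaches the unforced directions through Lie brackets with the drift.

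\begin{definition}\label{def:Hor}
For a smooth vector field $X$, let $\mathcal V(X)$ be the smallest set of vector fields that contains $Z_1,\dots,Z_r$ and is closed under taking brackets with $X,Z_1,\dots,Z_r$. We say that $\{X;Z_1,\dots,Z_r\}$ satisfies the \emph{parabolic H\"ormander condition at $x$} if $\{Y(x):Y\in\mathcal V(X)\}$ spans $\R^d$.
\end{definition}

Under the assumptions below, the Markov semigroup $\Pt^\eps_t$ of \eqref{eq:SDE} has a smooth transition density $p^\eps_t(x,y)$ and a unique stationary measure $\mu_\eps=f_\eps\,dx$. There is in general no formula for $f_\eps$. For fixed $\eps$, ergodicity of such models has long been understood; see for instance \cite{EM,HM06}. The dependence on $\eps$ is harder, because on the dissipative time scale $\eps^{-1}$ the conservative drift has size $\eps^{-1}$ and almost nothing is known about its long-time dynamics.

Bedrossian and Liss \cite{BL} obtained the optimal scaling. They assume a bracket condition that is uniform in the parameters, and that $f_\eps>0$ for each $\eps$. They prove that
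\begin{equation}\label{eq:BL}
\|\Pt^\eps_t\phi-\mu_\eps(\phi)\|_U\le Ke^{-\delta\eps t}\|\phi-\mu_\eps(\phi)\|_U,\qquad \|\phi\|_U:=\sup_x\frac{|\phi(x)|}{1+U(x)},
\end{equation}
for suitable Lyapunov functions $U$, with $K,\delta$ independent of $\eps$. They also bound $f_\eps$ from above by a fixed Gaussian, and from below by a fixed constant on each ball. Later, Elesaely, Herzog and Liss \cite{EHL} proved uniform lower bounds for the transition density on sublevel sets of the conserved energy, at a suitable time of order $\eps^{-1}$. Their result covers a much wider class of perturbed Hamiltonian systems, makes no use of the stationary measure, and again gives convergence in weighted total variation.

The lower bounds in both works are local, and do not say how the constant degenerates with the size of the set. An estimate such as \eqref{eq:BL} therefore gives no global control of the ratio $p^\eps_t(x,y)/f_\eps(y)$, which governs convergence in $L^2(\mu_\eps)$ and in entropy. We estimate this ratio on all of $\R^d\times\R^d$.

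\subsection{Main results and discussion}

Constants $C,c,K,\delta$ are positive and may depend on $d$, $N$, $A$, $B$ and $\sigma$. They never depend on $\eps\in(0,1]$. We write $B_R$ for the open ball of radius $R$ about the origin, $\brak{x}=(1+|x|^2)^{1/2}$, and $\|\cdot\|$ for the operator norm of a matrix.

\subsubsection{Assumptions}

\begin{assumption}\label{A1}
The components of $N$ are homogeneous polynomials of degree $m\ge2$, with $\grad\cdot N=0$ and $N(x)\cdot x=0$. The matrix $B$ is skew-symmetric, and $Ax\cdot x\ge\lambda_A|x|^2$ for some $\lambda_A>0$.
\end{assumption}

\begin{assumption}\label{A2}
The family $\{N;Z_1,\dots,Z_r\}$ satisfies the parabolic H\"ormander condition at the origin.
\end{assumption}

Both are in force throughout. Assumption~\ref{A1} is the first assumption of \cite{BL}. Assumption~\ref{A2} is their second, imposed at one point and for one value of the parameters. We do not impose their third assumption, the positivity of $f_\eps$, since it will be a consequence. We fix
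\[
\gamma=\frac{\lambda_A}{4\|\sigma\|^2},\qquad V(x)=e^{\gamma|x|^2}.
\]

\subsubsection{Uniform-in-$\eps$ Gaussian estimates}

\begin{theorem}[Two-sided Gaussian bounds]\label{thm:gauss}
For every $t_0>0$ there is $C=C(t_0)$ such that for all $\eps\in(0,1]$ and $x,y\in\R^d$,
\begin{equation}\label{eq:kernel}
C^{-1}e^{-C(|x|^2+|y|^2)}\le p^\eps_{t_0/\eps}(x,y)\le Ce^{\gamma|x|^2-\gamma|y|^2/8}.
\end{equation}
The stationary density satisfies
\begin{equation}\label{eq:stat}
C^{-1}e^{-C|y|^2}\le f_\eps(y)\le Ce^{-\gamma|y|^2/8}.
\end{equation}
\end{theorem}

Up to the value of the exponent, the upper bound in \eqref{eq:stat} is due to \cite{BL}. The point of the theorem is the lower bounds. We are not aware of an earlier Gaussian lower bound for this class of degenerate equations, even for fixed $\eps$.

\begin{remark}
The proof of the lower bound in \eqref{eq:kernel} uses no sign condition on $A$. That bound therefore holds for partially damped and undamped systems as well.
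\end{remark}

It was asked in \cite{BL} whether such equations enjoy H\"older estimates that are uniform in the small parameter. They do not, even when the noise is nondegenerate and $N$ is quadratic.

\begin{theorem}[No uniform modulus of continuity]\label{thm:disc}
Let $d=r=5$ and write $x=(y,z_1,z_2)\in\R^3\times\R\times\R$. Take $\sigma=I$, $B=0$,
\begin{equation}\label{eq:example}
N(x)=\big(z_2y,\,-3z_1z_2,\,3z_1^2-|y|^2\big),\qquad A=\mathrm{diag}(1+a,1-a,1,1,1).
\end{equation}
For every sufficiently small $a>0$, Assumptions~\ref{A1} and~\ref{A2} hold, but no weak limit point of $\mu_\eps$ as $\eps\to0$ has a density that is continuous on $B_1$. In particular, no sequence $f_{\eps_n}$ with $\eps_n\to0$ is equicontinuous on $B_1$.
\end{theorem}

Loss of continuity is known for rough divergence-free drifts \cite{SSSZ}. In Theorem~\ref{thm:disc} the drift is a fixed polynomial, and only its amplitude grows.

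\subsubsection{Pointwise geometric ergodicity and consequences}

The following is our main result.

\begin{theorem}[Pointwise geometric ergodicity]\label{thm:main}
For every $t_0>0$ there are $K,\delta>0$ such that for all $\eps\in(0,1]$, $t\ge t_0/\eps$ and $x,y\in\R^d$,
\begin{equation}\label{eq:main}
\left|\log\frac{p^\eps_t(x,y)}{f_\eps(y)}\right|\le Ke^{-\delta\eps t}\big(1+|x|^2+|y|^2\big).
\end{equation}
\end{theorem}

This is the form of estimate that Mehler's formula gives for an Ornstein--Uhlenbeck process. Theorem~\ref{thm:main} says that it holds however strong the conservative nonlinearity is. For every system in our class, only the constants can be improved.

\begin{theorem}[Optimality]\label{thm:opt}
For all $\eps\in(0,1]$ and $t>0$,
\[
\sup_{x,y}\frac{|\log(p^\eps_t(x,y)/f_\eps(y))|}{1+|x|^2+|y|^2}\ge\frac\gamma2\,e^{-2\|A\|\eps t}.
\]
\end{theorem}

We call a nonnegative $U\in C^2(\R^d)$ a \emph{uniform Lyapunov function} if its sublevel sets are bounded and $L_\eps U\le\eps(C-cU)$ for all $\eps\in(0,1]$. An example is $V$. We write $\Ent(\pi|\mu)=\int\log(d\pi/d\mu)\,d\pi$ for relative entropy.

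\begin{corollary}\label{cor:main}
The following hold for all $\eps\in(0,1]$.
\begin{enumerate}
\item[(i)] Estimate \eqref{eq:BL} holds for $t\ge0$ and every uniform Lyapunov function $U$, with $K,\delta$ depending on $U$.
\item[(ii)] There is $\delta>0$ such that, whenever $1<q_1\le q_2<\infty$, there are $K$ and $t_1$ with
\[
\|\Pt^\eps_t\phi-\mu_\eps(\phi)\|_{L^{q_2}(\mu_\eps)}\le Ke^{-\delta\eps t}\|\phi-\mu_\eps(\phi)\|_{L^{q_1}(\mu_\eps)},\qquad t\ge t_1/\eps .
\]
If $q_1=q_2$, one may take $t_1=0$.
\item[(iii)] There is $t_2$ such that $\|\Pt^\eps_t\|_{L^2(\mu_\eps)\to L^4(\mu_\eps)}=1$ for $t\ge t_2/\eps$.
\item[(iv)] There is $\delta>0$ such that for every probability measure $\pi$ and every $t\ge0$,
\[
\Ent\big((\Pt^\eps_t)^*\pi\,\big|\,\mu_\eps\big)\le2e^{-\delta\eps t}\Ent(\pi|\mu_\eps).
\]
\end{enumerate}
\end{corollary}

Part (i) is the main theorem of \cite{BL} without the positivity assumption; for small $\eps$, compare \cite{EHL}. As far as we know, parts (ii)--(iv) are new for this class of equations. The closest results are those of Huang, Kopfer, Monmarch\'e and Ren \cite{HKMR} on hypercontractivity and entropy decay for non-equilibrium kinetic equations. They require a globally Lipschitz drift that is contractive at large distances, which excludes \eqref{eq:SDE}. The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are standard \cite{Glimm,Wang}.

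Several earlier ideas enter the proofs. From \cite{BL} we take the use of radial cutoffs, which commute with the large drift, and the rescaling of balls by homogeneity. Proving hypoelliptic functional inequalities along trajectories was developed for kinetic and Kolmogorov-type operators in \cite{GM,ADGLMR,DMNZ}. Our trajectories are instead perturbations of a loop along which the linearized control system is controllable. The use of such a loop, with a scaling that makes linear terms negligible, is Coron's return method \cite{Coron}. Estimates on a truncated logarithm go back to Nash, Moser and Kruzhkov \cite{Nash,Moser,Kruzhkov}; see \cite{GI} for the kinetic case. Running an iteration on the coercivity of a Hamilton--Jacobi term, rather than on the diffusion, is an idea of Chan and Vasseur \cite{CV}.

\subsection{Examples}

Every system covered by \cite{BL} satisfies our assumptions. This includes the Galerkin truncations of the two-dimensional Navier--Stokes equations with the degenerate forcings of \cite{EM,HM06}, and the truncated shell model discussed in \cite{BL}. For Lorenz-96 with $d\ge4$ one has $N_i(x)=(x_{i-2}-x_{i+1})x_{i-1}$, with indices modulo $d$. Then $[e_j,[e_{j+1},N]]=e_{j+2}$, so Assumption~\ref{A2} holds as soon as two adjacent modes are forced.

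The results also transfer to fixed noise and small viscosity $\nu$. If $m=2$ and $du=-(N(u)+\nu Au)\,dt+\sqrt2\,\sigma\,dW$, then $\sqrt\nu\,u_{\sqrt\nu t}$ solves \eqref{eq:SDE} with $\eps=\nu^{3/2}$. By Corollary~\ref{cor:main}, the relative entropy of the law of $u_t$ contracts by a factor $2e^{-\delta\nu t}$, uniformly in $\nu\in(0,1]$.

\section{Outline}\label{sec:outline}

Here we state the main lemmas and deduce Theorem~\ref{thm:main} from them.

\subsection{Rescaling and a priori estimates}

We work on the dissipative time scale and drop $\eps$ from the notation. Set
\[
b(x)=\eps^{-1}N(x)+\eps^{\alpha-1}Bx+Ax,\qquad \cL^\pm=\Delta_Z\pm b\cdot\grad .
\]
Let $P^\pm_t$ and $p^\pm_t$ be the Markov semigroups and transition densities generated by $\cL^\pm$. Then $P_t:=P_t^-=\Pt^\eps_{t/\eps}$ and $p_t:=p^-_t=p^\eps_{t/\eps}$. The formal adjoint of $\cL^-$ is $\cL^*=\cL^++\Tr A$, and
\begin{equation}\label{eq:dual}
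p_t(x,y)=e^{t\Tr A}p^+_t(y,x).
\end{equation}
We write $P_t^*\phi(y)=\int\phi(x)p_t(x,y)\,dx$. Identity \eqref{eq:dual}, the smoothness of $p^\pm$ and a comparison principle are collected in Lemma~\ref{lem:basic}.

Replacing $(N,B,A,\sigma)$ by $(cN,cB,cA,\sqrt c\,\sigma)$ multiplies the generator by $c$ and preserves $\gamma$ and both assumptions. It is therefore enough to prove Theorem~\ref{thm:gauss} with $t_0=10$ and Theorem~\ref{thm:main} with $t_0=30$.

The large part of the drift does not act on radial functions:
\begin{equation}\label{eq:radial}
\grad\cdot b=\Tr A,\qquad b\cdot\grad\chi=Ax\cdot\grad\chi\quad\text{for radial }\chi .
\end{equation}
With the choice of $\gamma$, this gives for $0\le\gamma'\le\gamma$
\begin{equation}\label{eq:lyap}
\cL^-e^{\gamma'|x|^2}\le\gamma'(C-\lambda_A|x|^2)e^{\gamma'|x|^2},\qquad
\cL^*e^{-\gamma'|x|^2}\le(\Tr A-\lambda_A\gamma'|x|^2)e^{-\gamma'|x|^2}.
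\end{equation}
In particular, $\exp(\gamma e^{-\lambda_At}|x|^2+C(1-e^{-\lambda_At}))$ is a supersolution for $\partial_t-\cL^-$ if $C$ is large. By comparison,
\begin{equation}\label{eq:moments}
P_tV(x)\le C\exp\big(\gamma e^{-\lambda_At}|x|^2\big),\qquad P^*_te^{-\gamma'|\cdot|^2}\le e^{t\Tr A}e^{-\gamma'|\cdot|^2},\qquad t\ge0 .
\end{equation}

To study large balls we set $u_R(t,y)=u(t,Ry)$ for $R\ge1$. Then $(\cL^\pm u)_R=\cG^\pm_Ru_R$, where $\cG_R^\pm$ is the operator
\begin{equation}\label{eq:G}
\cG=\nu\Delta_Z+\kappa\big(\pm N(y)+My\big)\cdot\grad
\end{equation}
with parameters
\begin{equation}\label{eq:param}
\nu=R^{-2},\qquad\kappa=\eps^{-1}R^{m-1},\qquad M=\pm R^{1-m}(\eps^\alpha B+\eps A).
\end{equation}
Thus at large scales the diffusion is weak, the drift is strong, and the linear part of the drift is small relative to $N$ for every $\eps\le1$.

\subsection{Functional inequalities for subsolutions}

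The constants in the next two lemmas depend on neither $\nu$ nor $\kappa$. There are $T>0$, $\rho\in(0,1/2)$ and $q>2$, depending only on $N$ and $\sigma$, such that both lemmas hold for every operator \eqref{eq:G} with
\begin{equation}\label{eq:adm}
0<\nu\le1\le\kappa,\qquad\|M\|\le\rho .
\end{equation}

\begin{lemma}[Poincar\'e inequality]\label{lem:poinc}
Let $\tau=T/\kappa$. If $u$ is smooth and $\partial_tu\le\cG u$ on $[t-\tau,t]\times\overline{B_1}$, then
\[
\int_{B_\rho}\int_{B_\rho}\big(u(t,x)-u(t-\tau,y)\big)_+\,dy\,dx\le C\left(\frac1\tau\int_{t-\tau}^t\int_{B_1}|\grad_Zu|^2\right)^{1/2}.
\]
\end{lemma}

\begin{lemma}[Sobolev inequality]\label{lem:sob}
Let $w\ge0$ and $F$ be smooth on $(-\infty,0]\times\R^d$, with compact support in $(-\infty,0]\times B_\rho$. If $\partial_tw\le\cG w+F$, then
\[
\|w\|_{L^q_{t,x}}\le C\Big(\|w\|_{L^\infty_tL^2_x}+\|w\|_{L^2_{t,x}}+\|\grad_Zw\|_{L^2_{t,x}}+\|F\|_{L^2_{t,x}}\Big).
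\]
\end{lemma}

These are proved in Section~\ref{sec:ineq}. We fix $R_*\ge1$, independent of $\eps$, such that \eqref{eq:param} satisfies \eqref{eq:adm} for all $R\ge R_*$.

\subsection{Upper and lower bounds at a fixed time}

Lemma~\ref{lem:sob} gives the following local estimate.

\begin{lemma}[Local boundedness]\label{lem:moser}
There is $k_0>0$ with the following property. Let $R\ge R_*$ and $a\in\{0,1\}$. If $v>0$ is smooth on $[-1,0]\times\overline{B_\rho}$ and $\partial_tv\le\cG_R^\pm v-a|\grad_Zv|^2/v$, then
\[
\sup_{[-1/2,0]\times B_{\rho/2}}v\le C(a+R^{-2})^{-k_0}\|v\|_{L^2((-1,0)\times B_\rho)}.
\]
\end{lemma}

With $a=0$ a power of $R$ is lost, which is harmless in the upper bound. The same loss in an estimate of $\log p_t$ would destroy the Gaussian exponent. However, the equation for the logarithm contains a quadratic gradient term, so there we can take $a=1$. Together with Lemma~\ref{lem:poinc} on dyadic scales, this yields the key estimate.

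\begin{lemma}[Gaussian spreading of positivity]\label{lem:spread}
Let $g\ge0$ be smooth on $[2,5]\times\R^d$ with $\partial_tg\ge\cL^\pm g$. Suppose that for some $c_0>0$,
\[
\big|\{x\in B_{1/c_0}:g(t,x)\ge c_0\}\big|\ge c_0\qquad\text{for all }t\in[2,5].
\]
Then $g(5,x)\ge\exp(-C\brak{x}^2)$ for all $x\in\R^d$, where $C=C(c_0)$.
\end{lemma}

These two lemmas and Theorem~\ref{thm:gauss} are proved in Section~\ref{sec:kernel}. Corollary~\ref{cor:main}(i) is obtained there too.

\subsection{Long times}

By \eqref{eq:moments}, the process returns from far away at an exponential rate. We need the same for its stationary time reversal, whose transition density from $y$ to $y'$ is $f(y')p_t(y',y)/f(y)$. The drift of the reversal involves $\grad_Z\log f$, for which we have no pointwise bound. In Section~\ref{sec:return} we show that the lower bound in \eqref{eq:stat} is enough.

\begin{lemma}[Return of the time reversal]\label{lem:return}
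Let $G(y)=e^{-\gamma|y|^2/16}$. There is $\lambda\in(0,\lambda_A]$ such that
\[
P_t^*G(y)\le Cf(y)\exp\big(Ce^{-\lambda t}|y|^2\big),\qquad t\ge0,\ y\in\R^d .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $k_t(x,y)=p_t(x,y)/f(y)$. It is continuous, so it suffices to prove each bound on it for every $x$ and almost every $y$. Theorem~\ref{thm:gauss} gives
\begin{equation}\label{eq:inputs}
p_{10}(x,y)\le CV(x)G(y),\qquad f\le CG^2,\qquad \log k_{10}(x,y)\ge-C(1+|x|^2+|y|^2).
\end{equation}

\textbf{Step 1: a bound without decay.} Let $t=2s+10$ with $s>0$, so that
\[
p_t(x,y)=\iint p_s(x,x')\,p_{10}(x',y')\,p_s(y',y)\,dx'dy'.
\]
By \eqref{eq:inputs}, \eqref{eq:moments} and Lemma~\ref{lem:return},
\begin{equation}\label{eq:kupper}
k_t(x,y)\le CP_sV(x)\frac{P_s^*G(y)}{f(y)}\le C\exp\big(\gamma e^{-\lambda s}|x|^2+Ce^{-\lambda s}|y|^2\big).
\end{equation}
For the opposite direction, write $k_t(x,y)=\int k_{10}\,d\pi$, where
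\[
\pi(dx'dy')=p_s(x,x')\,\frac{f(y')p_s(y',y)}{f(y)}\,dx'dy'
\]
is a probability measure by stationarity. Jensen's inequality gives $\log k_t(x,y)\ge-C\int(1+|x'|^2+|y'|^2)\,d\pi$. It also gives
\[
\gamma\int|x'|^2d\pi\le\log P_sV(x),\qquad
\frac\gamma{16}\int|y'|^2d\pi\le\log\frac{P_s^*(f/G)(y)}{f(y)}\le\log\frac{CP_s^*G(y)}{f(y)} .
\]
Using \eqref{eq:moments} and Lemma~\ref{lem:return} again, we obtain
\begin{equation}\label{eq:rough}
|\log k_t(x,y)|\le C+Ce^{-\lambda t/2}(|x|^2+|y|^2),\qquad t\ge10 .
\end{equation}
Both \eqref{eq:kupper} and \eqref{eq:rough} extend to $t=10$ by continuity.

\textbf{Step 2: decay.} Now let $t=3s$ with $s\ge10$. Fix $y$ and put $\phi=k_s(\cdot,y)$. Then $\mu(\phi)=1$ and $k_t(\cdot,y)=P_{2s}\phi$. By \eqref{eq:kupper}, $\|\phi-1\|_V\le C\exp(Ce^{-\lambda s/2}|y|^2)$. Let $\delta_0$ be the rate in Corollary~\ref{cor:main}(i) for $U=V$. Then
\begin{equation}\label{eq:fine}
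\begin{aligned}
|k_t(x,y)-1|\le P_s|P_s\phi-1|(x)&\le Ce^{-\delta_0s}\|\phi-1\|_V\,P_sV(x)\\
&\le Ce^{-\delta_0s}\exp\big(Ce^{-\lambda s/2}(|x|^2+|y|^2)\big).
\end{aligned}
\end{equation}
Set $\delta=\min(\delta_0/3,\lambda/6)$ and $D=e^{-\delta t}(|x|^2+|y|^2)$. If $D\ge1$, then \eqref{eq:rough} gives $|\log k_t|\le CD$. If $D<1$, then \eqref{eq:rough} gives $k_t\ge c$, and so $|\log k_t|\le C|k_t-1|\le Ce^{-\delta t}$ by \eqref{eq:fine}. In both cases \eqref{eq:main} holds.
\end{proof}

\section{Uniform Poincar\'e and Sobolev inequalities}\label{sec:ineq}

In this section we prove Lemmas~\ref{lem:poinc} and~\ref{lem:sob}. The field $-N$ satisfies the same assumptions as $N$. The proofs work for every sufficiently large $T$ and then every sufficiently small $\rho$, and $q>2$ may always be decreased. We may therefore take the sign $+$ in \eqref{eq:G}.

\subsection{A regular loop}

\begin{lemma}\label{lem:loop}
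For every sufficiently large $T$ there are piecewise linear paths $\omega_0,\dots,\omega_d:[0,1]\to\R^r$, starting at $0$, with $\int_0^1|\sigma\dot\omega_0|<1/2$ and the following property. If $y^\xi$ solves
\[
\dot y=TN(y)+\sigma\Big(\dot\omega_0+\sum_{i=1}^d\xi_i\dot\omega_i\Big),\qquad y(0)=0,
\]
then $y^0(1)=0$, and the differential of $\xi\mapsto y^\xi(1)$ at $\xi=0$ is invertible.
\end{lemma}

The first two steps of the proof are classical in control theory \cite{SJ,Lobry}, and we include them for completeness. We use the Chow--Rashevskii theorem \cite{AS}: if the Lie algebra generated by a family of complete vector fields spans $\R^d$ at every point, then any two points are joined by a finite concatenation of their forward and backward flows.

\begin{proof}
Consider $\dot y=N(y)+\sigma h(s)$ with $y(0)=0$, where the control $h$ is piecewise constant on some interval $[0,S]$. Solutions do not blow up, since $\frac d{ds}|y|\le|\sigma h|$. Let $\dot J_s=DN(y(s))J_s$ with $J_0=I$. The differential of the endpoint $y(S)$ with respect to the control is $k\mapsto J_S\int_0^SJ_s^{-1}\sigma k(s)\,ds$. Its range over piecewise constant $k$ is $J_SE_h$, where
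\[
E_h=\mathrm{span}\{J_s^{-1}Z_j:0\le s\le S,\ 1\le j\le r\}.
\]
Call $h$ \emph{regular} if $E_h=\R^d$. Every extension of a regular control to a longer interval is regular.

\textbf{Step 1: regular controls exist.} Choose $S$ and $h$ to maximize $\dim E_h$. Extending $h$ then leaves $E_h$ unchanged. Let $\mathcal Y$ be the set of smooth vector fields $Y$ such that $J_s^{-1}Y(y(s))\in E_h$ for every extension of $h$ and every $s\ge S$. It contains the $Z_j$. Given $Y\in\mathcal Y$, an extension and a time $s\ge S$, redefine the control after $s$ to be a constant $c\in\R^r$. Differentiating from the right gives $J_s^{-1}[N+\sigma c,Y](y(s))\in E_h$. As $c$ is arbitrary, $[N,Y]$ and $[Z_j,Y]$ lie in $\mathcal Y$. Hence $\mathcal V(N)\subset\mathcal Y$. By Lemma~\ref{lem:brackets}, $\mathcal V(N)$ spans $\R^d$ at $y(S)$, and so $E_h=\R^d$.

\textbf{Step 2: closing the loop.} Let $\mathcal O$ be the set of endpoints of regular controls. It is nonempty, and it is open by the inverse function theorem. Each flow map $e^{s(N+\sigma c)}$ with $s\ge0$ sends $\mathcal O$ into itself. Since $e^{s(N+\sigma c/s)}x\to x+\sigma c$ as $s\downarrow0$, the closure $\overline{\mathcal O}$ is invariant under all translations along the $Z_j$.

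The flow of $N$ preserves volume and every ball $B_R$. For $s>0$, the set $e^{sN}(\mathcal O\cap B_R)$ therefore has full measure in the open set $\mathcal O\cap B_R$, and so is dense in it. It follows that $e^{sN}\overline{\mathcal O}=\overline{\mathcal O}$ for all $s\in\R$. By the Chow--Rashevskii theorem, $\overline{\mathcal O}=\R^d$.

The corresponding set for $-N$ is open and nonempty, so it contains some $z\in\mathcal O$. Reversing time in a controlled trajectory of $-N$ from $0$ to $z$ gives a controlled trajectory of $N$ from $z$ to $0$. Appending it to a regular control that ends at $z$, we obtain a regular control $h$ on some interval $[0,S]$ with $y(S)=0$.

\textbf{Step 3: scaling.} For $\lambda>0$, the path $\tilde y(s)=\lambda y(Ss)$ solves $\dot{\tilde y}=TN(\tilde y)+\sigma\dot\omega_0$ on $[0,1]$, with $T=S\lambda^{1-m}$ and $\dot\omega_0(s)=\lambda Sh(Ss)$. The differential of the endpoint remains surjective, which provides $\omega_1,\dots,\omega_d$. If $T$ is large then $\lambda$ is small, and $\int_0^1|\sigma\dot\omega_0|<1/2$.
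\end{proof}

\subsection{Random trajectories and the Poincar\'e inequality}

Fix $\zeta\in C_0^\infty(B_2)$ equal to $1$ on $B_1$, and set $X_M(y)=\zeta(y)(N(y)+My)$. For $\theta\in\R$ and $\xi\in\R^d$ put $\omega_{\theta,\xi}=\theta\omega_0+\sum_i\xi_i\omega_i$. Given a continuous path $\beta:[0,1]\to\R^r$ with $\beta(0)=0$, let $Y$ solve
\begin{equation}\label{eq:Y}
Y_s=x+\theta^2T\int_0^sX_M(Y_{s'})\,ds'+\sigma\big(\omega_{\theta,\xi}(s)+\theta\beta(s)\big),\qquad0\le s\le1 .
\end{equation}
By the implicit function theorem, $Y\in C([0,1];\R^d)$ is a smooth function of $(\theta,\xi,x,M,\beta)$, where paths carry the supremum norm. When the other variables are fixed, $x\mapsto Y_s$ is a diffeomorphism of $\R^d$ with Jacobian $\exp(\theta^2T\int_0^s\grad\cdot X_M(Y_{s'})\,ds')$. Hence, for $\|M\|\le1$ and $\phi\ge0$,
\begin{equation}\label{eq:volume}
\int\phi(Y_s)\,dx\le e^{C\theta^2}\int\phi\,dx .
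\end{equation}

We will take $\beta=\sqrt{2\nu T/\kappa}\,W$, where $W$ is a Brownian motion in $\R^r$ independent of $(\theta,\xi)$. Since $\nu/\kappa\le1$, for each $\rho>0$ we have
\begin{equation}\label{eq:smallball}
\PP(\|\beta\|_\infty\le\rho)\ge\PP\big(\sqrt{2T}\,\|W\|_\infty\le\rho\big)>0,
\end{equation}
uniformly in $\nu$ and $\kappa$. Put $\tau=\theta^2T/\kappa$. Inside $B_1$, the generator of $Y$ is $\tau\cG+\dot\omega_{\theta,\xi}\cdot\grad_Z$. So while $Y_s\in B_1$, It\^o's formula reads
\begin{equation}\label{eq:ito}
d\big[u(t-\tau s,Y_s)\big]=\tau(\cG u-\partial_tu)\,ds+\grad_Zu\cdot\big(\dot\omega_{\theta,\xi}\,ds+\sqrt{2\nu\tau}\,dW_s\big)
\end{equation}
for $\theta>0$. The Brownian motion is there only to reproduce the second-order term of $\cG$. All the spreading of $Y_1$ will come from the parameter $\xi$, which is why the estimates do not degenerate as $\nu/\kappa\to0$.

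\begin{proof}[Proof of Lemma~\ref{lem:poinc}]
Take $\theta=1$. When $\xi,x,M,\beta$ all vanish, $Y$ is the loop of Lemma~\ref{lem:loop}, which lies in $B_{1/2}$. By continuity and the implicit function theorem, there is $\rho_1>0$ such that the following holds for all small $\rho$. Whenever $|x|,\|M\|,\|\beta\|_\infty\le\rho$, the path $Y$ stays in $B_1$ for all $\xi\in B_{\rho_1}$, and the map $B_{\rho_1}\ni\xi\mapsto Y_1$ has Jacobian bounded by $C$ and image containing $B_\rho$. By the area formula, in this case
\begin{equation}\label{eq:cover}
\int_{B_\rho}\phi(y)\,dy\le C\fint_{B_{\rho_1}}\phi(Y_1)\,d\xi\qquad\text{for all }\phi\ge0 .
\end{equation}

Let $\xi$ be uniformly distributed in $B_{\rho_1}$, let $x\in B_\rho$, and set $H=\mathbf 1_{B_1}\grad_Zu$. On the event $\Omega_0=\{\|\beta\|_\infty\le\rho\}$, formula \eqref{eq:ito} and the inequality $\partial_tu\le\cG u$ give
\[
u(t,x)-u(t-\tau,Y_1)\le-\int_0^1H(t-\tau s,Y_s)\cdot\big(\dot\omega_{1,\xi}\,ds+\sqrt{2\nu\tau}\,dW_s\big).
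\]
Here $|\dot\omega_{1,\xi}|\le C$ and $\nu\tau\le T$. By \eqref{eq:smallball}, \eqref{eq:cover} and the It\^o isometry,
\begin{align*}
\int_{B_\rho}\big(u(t,x)-u(t-\tau,y)\big)_+dy&\le C\,\E\Big[\mathbf 1_{\Omega_0}\big(u(t,x)-u(t-\tau,Y_1)\big)_+\Big]\\
&\le C\left(\E\int_0^1|H(t-\tau s,Y_s)|^2ds\right)^{1/2}.
\end{align*}
Integrate over $x\in B_\rho$, and use the Cauchy--Schwarz inequality and \eqref{eq:volume}.
\end{proof}

\subsection{Short trajectories and the Sobolev inequality}

\begin{proof}[Proof of Lemma~\ref{lem:sob}]
\textbf{Step 1: polynomial nondegeneracy.} Let $\mathcal J(\theta;x,M,\beta)=\det D_\xi Y_1|_{\xi=0}$. Suppose first that $x,M,\beta$ vanish. For $(\theta,\xi)$ near $[0,1]\times\{0\}$, the bound $\frac d{ds}|Y|\le|\sigma\dot\omega_{\theta,\xi}|$ keeps $Y$ in $B_1$, where the vector field is polynomial. Therefore $\mathcal J(\cdot\,;0,0,0)$ is real analytic near $[0,1]$. It is nonzero at $\theta=1$ by Lemma~\ref{lem:loop}, so $\partial_\theta^l\mathcal J(0;0,0,0)\ne0$ for some integer $l\ge0$. By continuity, if $\rho$ is small then
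\[
|\partial^l_\theta\mathcal J|\ge c_1,\qquad\|D_\xi Y_1\|+\|D^2_\xi Y_1\|\le C\qquad\text{whenever }|\theta|,|\xi|,|x|,\|M\|,\|\beta\|_\infty\le\rho .
\]

Let $\eta>0$ be small. Choose $\theta$ uniformly in $\Theta=\{\eta,2\eta,\dots,(l+1)\eta\}$ and $\xi$ uniformly in $B_{\eta^{l+1}}$, with $\theta,\xi,W$ independent. For $x\in B_\rho$ consider the event
\[
\Omega_x=\big\{\|\beta\|_\infty\le\rho,\ |\mathcal J(\theta;x,M,\beta)|\ge2^{-l}c_1\eta^l\big\},
\]
which depends only on $(\theta,\beta)$. If $\|\beta\|_\infty\le\rho$, the $l$-th finite difference of $\mathcal J$ over $\Theta$ has absolute value at least $c_1\eta^l$. So at least one point of $\Theta$ satisfies the second condition. By \eqref{eq:smallball}, $\PP(\Omega_x)\ge c_2$ for some $c_2>0$ independent of $x,M,\eta,\nu,\kappa$.

On $\Omega_x$, the least singular value of $D_\xi Y_1|_{\xi=0}$ is at least $c\eta^l$, while $D_\xi Y_1$ varies by at most $C\eta^{l+1}$ over $B_{\eta^{l+1}}$. For small $\eta$ it follows that $|Y_1(\xi)-Y_1(\xi')|\ge c\eta^l|\xi-\xi'|$ on this ball. Thus, on $\Omega_x$, the conditional law of $Y_1$ given $(\theta,\beta)$ has a density bounded by $C\eta^{-2k}$, where $k=(2l+1)d/2$.

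\textbf{Step 2: level sets.} Normalize the sum of the four norms on the right-hand side of the lemma to be $1$. By Step 1 and the $L^\infty_tL^2_x$ bound, there is a constant $C_1$ such that
\begin{equation}\label{eq:good}
\E\big[w(t-\tau,Y_1)\,\big|\,\theta,\beta\big]\le\Lambda:=C_1\eta^{-k}\qquad\text{on }\Omega_x .
\end{equation}
Since $w$ is supported in $B_1$, formula \eqref{eq:ito} holds for $w$ along the whole path. We have $|\dot\omega_{\theta,\xi}|\le C\eta$ and $\tau\le C\eta^2$, so taking expectations gives
\[
w(t,x)\le\E\,w(t-\tau,Y_1)+\mathcal R(t,x),\qquad\mathcal R(t,x)=C\eta\,\E\int_0^1\big(|\grad_Zw|+|F|\big)(t-\tau s,Y_s)\,ds .
\]
By \eqref{eq:volume}, $\|\mathcal R\|_{L^2_{t,x}}\le C\eta$. Set $w_\Lambda=(w-\Lambda)_+$, which vanishes for $x\notin B_\rho$. For $x\in B_\rho$, \eqref{eq:good} yields
\[
w_\Lambda(t,x)\le\E\big[\mathbf 1_{\Omega_x^c}\,w_\Lambda(t-\tau,Y_1)\big]+\mathcal R(t,x)\le\sqrt{1-c_2}\,\big(\E\,w_\Lambda(t-\tau,Y_1)^2\big)^{1/2}+\mathcal R(t,x).
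\]
Using \eqref{eq:volume} again,
\[
\|w_\Lambda\|_{L^2_{t,x}}\le\sqrt{1-c_2}\,e^{C\eta^2}\|w_\Lambda\|_{L^2_{t,x}}+C\eta .
\]
For small $\eta$ the first term on the right can be absorbed. Hence $\|w_\Lambda\|_{L^2_{t,x}}\le C\Lambda^{-1/k}$ for all $\Lambda\ge C$, and so $|\{w>2\Lambda\}|\le C\Lambda^{-2-2/k}$. Together with $\|w\|_{L^2_{t,x}}\le1$, this bounds $\|w\|_{L^q_{t,x}}$ for $q=2+1/k$.
\end{proof}

\section{Uniform estimates on the transition density}\label{sec:kernel}

\subsection{Moser iteration}

\begin{proof}[Proof of Lemma~\ref{lem:moser}]
Write $\cG=\cG^\pm_R$ and $\nu=R^{-2}$. For $n\ge1$, the function $w=v^n$ satisfies
\begin{equation}\label{eq:power}
(\partial_t-\cG)w=nv^{n-1}(\partial_t-\cG)v-\nu n(n-1)v^{n-2}|\grad_Zv|^2\le-\frac an\frac{|\grad_Zw|^2}{w}.
\end{equation}
Let $r_i=(1+2^{-i})/2$ and $Q_i=(-r_i,0]\times B_{\rho r_i}$. Choose a cutoff $0\le\chi\le1$ that is radial in space, compactly supported in $Q_i$ and equal to $1$ on $Q_{i+1}$. Its first and second derivatives can be bounded by $C2^i$ and $C4^i$. By \eqref{eq:radial}, the drift $\pm R^{-1}b(Ry)$ of $\cG$ has bounded divergence, and its scalar product with $\grad\chi$ is bounded by $C2^i$.

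Multiply \eqref{eq:power} by $\chi^2w$ and integrate by parts. Young's inequality gives
\[
\sup_t\int\chi^2w^2+\Big(\frac\nu2+\frac an\Big)\iint\chi^2|\grad_Zw|^2\le C4^i\iint_{Q_i}w^2 .
\]
Moreover,
\[
(\partial_t-\cG)(\chi^2w)\le F:=w\,(\partial_t-\cG)\chi^2-4\nu\chi\grad_Z\chi\cdot\grad_Zw,\qquad|F|\le C4^iw\mathbf 1_{Q_i}+C2^i\chi|\grad_Zw| .
\]
Since $\nu/2+a/n\ge(a+\nu)/(2n)$, Lemma~\ref{lem:sob} applied to $\chi^2w$ gives
\[
\|v^n\|_{L^q(Q_{i+1})}\le C4^i\Big(\frac n{a+\nu}\Big)^{1/2}\|v^n\|_{L^2(Q_i)}.
\]
Take $n=n_i=(q/2)^i$, extract $n_i$-th roots and iterate over $i\ge0$. As $\sum_i(1+i)/n_i<\infty$, the lemma follows with $k_0=\frac12\sum_in_i^{-1}$.
\end{proof}

\subsection{The upper bound}

Let $0\le\phi\in C_0^\infty(\R^d)$ and $g(t)=P^\pm_t\phi$. By Jensen's inequality and \eqref{eq:dual}, $\|g(t)\|_{L^2}\le C\|\phi\|_{L^2}$ for $t\le5$. Given $x$, take $R=\max(R_*,4|x|/\rho)$. For $t\in[2,5]$, apply Lemma~\ref{lem:moser} with $a=0$ to $g_R+\eta$ on the time interval $[t-1,t]$, and let $\eta\downarrow0$. This gives $g(t,x)\le C\brak{x}^{2k_0}\|\phi\|_{L^2}$. In other words,
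\begin{equation}\label{eq:L2}
\|p^\pm_t(x,\cdot)\|_{L^2}\le C\brak{x}^{2k_0},\qquad t\in[2,5].
\end{equation}
By \eqref{eq:dual} and the Chapman--Kolmogorov equation,
\[
p_5(x,y)\le\|p_2(x,\cdot)\|_{L^2}\|p_3(\cdot,y)\|_{L^2}\le C\brak{x}^{2k_0}\brak{y}^{2k_0}.
\]
Applying this to the square root of each factor in $p_{10}(x,y)=\int p_5(x,z)p_5(z,y)\,dz$, we find
\begin{align*}
p_{10}(x,y)&\le C\brak{x}^{k_0}\brak{y}^{k_0}\int\brak{z}^{2k_0}\big(p_5(x,z)p_5(z,y)\big)^{1/2}dz\\
&\le C\brak{x}^{k_0}\brak{y}^{k_0}\big(P_5V(x)\big)^{1/2}\big(P_5^*e^{-\gamma|\cdot|^2/2}(y)\big)^{1/2}\le C\brak{x}^{k_0}\brak{y}^{k_0}e^{\gamma|x|^2/2-\gamma|y|^2/4}.
\end{align*}
The second line uses the Cauchy--Schwarz inequality, the bound $\brak z^{4k_0}e^{\gamma|z|^2/2}\le CV(z)$, and \eqref{eq:moments}. This proves the upper bound in \eqref{eq:kernel}.

\subsection{The lower bound}

\begin{proof}[Proof of Lemma~\ref{lem:spread}]
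Constants in this proof may depend on $c_0$. For $\ell\ge1$ set
\[
u=-\log\Big(e^{-\ell}+(1-e^{-\ell})\frac g{1+g}\Big).
\]
The argument of the logarithm is an increasing concave function of $g$, so it is a supersolution. Therefore
\begin{equation}\label{eq:HJ}
\partial_tu\le\cL^\pm u-|\grad_Zu|^2,\qquad0\le u\le\ell,\qquad u\le\log(1+1/c_0)\ \text{ on }\{g\ge c_0\}.
\end{equation}

\textbf{Step 1: energy estimate.} Let $R\ge1$. Let $0\le\chi\le1$ be a radial cutoff, equal to $1$ on $B_R$ and supported in $B_{2R}$, with $|\grad\chi|\le C/R$. Multiplying \eqref{eq:HJ} by $\chi^2$ and integrating over $[2,5]\times\R^d$ gives
\[
\iint\chi^2|\grad_Zu|^2\le\int\chi^2u(2,\cdot)+2\iint\chi|\grad_Z\chi||\grad_Zu|+\iint u\,|\grad\cdot(\chi^2b)| .
\]
By \eqref{eq:radial}, $|\grad\cdot(\chi^2b)|\le C\mathbf 1_{B_{2R}}$. After absorbing the middle term, the left-hand side is at most $C\ell R^d$. In rescaled variables,
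\begin{equation}\label{eq:energy}
\int_2^5\int_{B_1}|\grad_Zu_R|^2\le C\ell R^2 .
\end{equation}

\textbf{Step 2: averages on dyadic balls.} Let $R_0=\max(R_*,2T,(\rho c_0)^{-1})$ and $R_i=2^iR_0$. The time lag in Lemma~\ref{lem:poinc} at scale $R_i$ is $\tau_i=T\eps R_i^{1-m}$, and $\sum_i\tau_i\le2T/R_0\le1$. Define
\[
\bar u_i(t)=\fint_{B_{\rho R_i}}u(t,x)\,dx,\qquad D_i(t)=\fint_{B_{\rho R_i}}\fint_{B_{\rho R_i}}\big(u(t,x)-u(t-\tau_i,y)\big)_+\,dy\,dx .
\]
Lemma~\ref{lem:poinc} applied to $u_{R_i}$, together with \eqref{eq:energy}, gives
\[
\int_{2+\tau_i}^5D_i(t)\,dt\le CR_i\sqrt\ell .
\]
For any set $E\subset B_{\rho R_i}$ of positive measure,
\[
\bar u_i(t)\le\fint_Eu(t-\tau_i,y)\,dy+\frac{|B_{\rho R_i}|}{|E|}D_i(t).
\]
For $i=0$ take $E=\{g(t-\tau_0,\cdot)\ge c_0\}\cap B_{1/c_0}$, which gives $\bar u_0(t)\le C+CD_0(t)$. For $i\ge1$ take $E=B_{\rho R_{i-1}}$, which gives $\bar u_i(t)\le\bar u_{i-1}(t-\tau_i)+2^dD_i(t)$.

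Put $s_i=2+\tau_0+\dots+\tau_i\le3$ and $I_i=\int_{s_i}^5\bar u_i\,dt$. Since $u\ge0$, we have $I_0\le C\sqrt\ell$ and $I_i\le I_{i-1}+CR_i\sqrt\ell$. Summing the geometric series,
\begin{equation}\label{eq:avg}
\int_3^5\bar u_i(t)\,dt\le CR_i\sqrt\ell,
\end{equation}
with $C$ independent of $i$ and $\ell$.

\textbf{Step 3: the pointwise bound.} Fix $i$ and write $R=R_i$. Choose $\ell=\Lambda R^2$, with $\Lambda\ge2$ to be determined, and let $v=1+R^{-2}u_R$. Rescaling \eqref{eq:HJ} gives $\partial_tu_R\le\cG_R^\pm u_R-R^{-2}|\grad_Zu_R|^2$, and hence
\[
\partial_tv\le\cG^\pm_Rv-|\grad_Zv|^2\le\cG^\pm_Rv-|\grad_Zv|^2/v .
\]
We have $1\le v\le1+\Lambda$, and $\int_4^5\int_{B_\rho}v\le C\sqrt\Lambda$ by \eqref{eq:avg}. So $\|v\|_{L^2((4,5)\times B_\rho)}\le C\Lambda^{3/4}$. Lemma~\ref{lem:moser} with $a=1$ now yields
\[
u(5,x)\le C\Lambda^{3/4}R^2=C\Lambda^{-1/4}\ell,\qquad x\in B_{\rho R/2}.
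\]
Fix $\Lambda$, independently of $i$, so that the right-hand side is at most $\ell/2$. By the definition of $u$,
\[
g(5,x)\ge e^{-\ell/2}-e^{-\ell}\ge e^{-\Lambda R_i^2},\qquad x\in B_{\rho R_i/2}.
\]
For each $x$, the least $i$ with $x\in B_{\rho R_i/2}$ satisfies $R_i\le C\brak x$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{eq:kernel}]
Let $|z|\le1$ and $t\in[2,5]$. The probability densities $p^\mp_t(z,\cdot)$ have bounded second moments by Lemma~\ref{lem:basic}, so they give mass at least $1/2$ to a fixed ball $B_L$. The subset of $B_L$ where the density is at least $1/(4|B_L|)$ then has mass at least $1/4$. By \eqref{eq:L2} and the Cauchy--Schwarz inequality, its Lebesgue measure is bounded below.

The function $g(t,x)=p^\pm_t(x,z)=e^{\mp t\Tr A}p^\mp_t(z,x)$ solves $\partial_tg=\cL^\pm g$. By the previous paragraph it satisfies the hypothesis of Lemma~\ref{lem:spread}, with $c_0$ independent of $\eps$ and $z$. Thus $p^\pm_5(x,z)\ge e^{-C\brak x^2}$, and
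\[
p_{10}(x,y)\ge e^{5\Tr A}\int_{B_1}p_5^-(x,z)\,p_5^+(y,z)\,dz\ge C^{-1}e^{-C(|x|^2+|y|^2)}.\qedhere
\]
\end{proof}

\subsection{The stationary density}

We use Harris' theorem in the form given in \cite{HM11}. Suppose a Markov kernel $\mathcal Q$ and a function $U\ge0$ satisfy $\mathcal QU\le\vartheta U+K_1$ with $\vartheta\in(0,1)$. Suppose also that $\mathcal Q(x,\cdot)\ge c\,\pi$ for a probability measure $\pi$ and all $x$ with $U(x)\le K_2$, where $K_2>2K_1/(1-\vartheta)$. Then $\mathcal Q$ has a unique invariant probability measure $\mu$, and
\[
\|\mathcal Q^n\phi-\mu(\phi)\|_U\le Ke^{-\delta n}\|\phi-\mu(\phi)\|_U,
\]
with $K,\delta>0$ depending only on $\vartheta,K_1,K_2,c$.

\begin{proof}[Proof of Corollary~\ref{cor:main}(i) and of \eqref{eq:stat}]
By comparison, a uniform Lyapunov function satisfies $P_tU\le e^{-ct}U+C$. By \eqref{eq:lyap}, $V$ is such a function. The lower bound in \eqref{eq:kernel} gives the minorization for $\mathcal Q=P_{10}$ on every bounded set, with $\pi$ uniform on $B_1$. So Harris' theorem applies, with constants independent of $\eps$. Each $P_t^*\mu$ is also invariant for $\mathcal Q$, and hence $\mu$ is the unique stationary measure of the semigroup. Since $\|P_t\phi\|_U\le C\|\phi\|_U$ for all $t\ge0$, estimate \eqref{eq:BL} follows.

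Next, $\mu(V\wedge n)\le\mu((P_tV)\wedge n)$. Letting $t\to\infty$ with \eqref{eq:moments}, and then $n\to\infty$, gives
\begin{equation}\label{eq:muV}
\mu(V)\le C .
\end{equation}
In particular, $\mu$ gives mass at least $1/2$ to a fixed ball. The density $f(y)=\int p_{10}(x,y)\,\mu(dx)$ is continuous by dominated convergence. It solves $\cL^*f=0$, so it is smooth by H\"ormander's theorem. Integrating \eqref{eq:kernel} against $\mu(dx)$ gives \eqref{eq:stat}, and completes the proof of Theorem~\ref{thm:gauss}.
\end{proof}

\section{Geometric ergodicity}\label{sec:erg}

\subsection{Return of the time reversal}\label{sec:return}

\begin{proof}[Proof of Lemma~\ref{lem:return}]
Let $c_1=\lambda_A\gamma/16$. By \eqref{eq:lyap} and \eqref{eq:stat}, there is $C_1\ge\gamma$ such that
\[
\frac{\cL^*G}{G}\le\Tr A-c_1|y|^2,\qquad\log\frac Gf\le C_1(1+|y|^2).
\]
Put $\lambda=c_1/C_1\le\lambda_A$ and $\theta(t)=e^{-\lambda t}$, and define
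\[
\Psi(t,y)=e^{C_2(1-\theta(t))}\,G(y)^{\theta(t)}f(y)^{1-\theta(t)},\qquad C_2=(\Tr A+c_1)/\lambda .
\]
For a positive function $\Phi$, the quantity $\cL^*\Phi/\Phi=\cL^+\log\Phi+|\grad_Z\log\Phi|^2+\Tr A$ is convex in $\log\Phi$. Since $\cL^*f=0$, it follows that $\cL^*\Psi/\Psi\le\theta(\Tr A-c_1|y|^2)$. On the other hand,
\[
\partial_t\log\Psi=\lambda\theta\Big(C_2-\log\frac Gf\Big)\ge\theta\big(\Tr A-c_1|y|^2\big).
\]
So $\partial_t\Psi\ge\cL^*\Psi$, and $\Psi(0,\cdot)=G$. By comparison,
\[
P_t^*G\le\Psi(t,\cdot)\le e^{C_2}f\exp\big(C_1e^{-\lambda t}(1+|y|^2)\big).\qedhere
\]
\end{proof}

The Gaussian exponent in \eqref{eq:stat} is essential here, since it lets $\log(G/f)$ be absorbed by the dissipation $c_1|y|^2$. The proof of Theorem~\ref{thm:main} is now complete.

\subsection{Spectral gaps, hypercontractivity and entropy}

\begin{proof}[Proof of Corollary~\ref{cor:main}(ii)--(iv)]
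All norms are taken with respect to $\mu$. Theorem~\ref{thm:main} gives $|k_t-1|\le De^D$ for $t\ge1$, where $D=Ke^{-\delta t}(1+|x|^2+|y|^2)$. Let $n=\max(q_2,q_1/(q_1-1))$. Once $nKe^{-\delta t}\le\gamma/2$, the bound \eqref{eq:muV} yields $\|k_t-1\|_{L^n(\mu\otimes\mu)}\le C_ne^{-\delta t}$. If $\mu(\phi)=0$, then $P_t\phi(x)=\int(k_t(x,y)-1)\phi(y)\,\mu(dy)$, and H\"older's inequality gives (ii). When $q_1=q_2$, bounded times are covered because $P_t$ is a contraction on $L^{q_1}$.

By (ii), there is $t_2>0$ such that $\|P_t\psi\|_4\le\frac12\|\psi\|_2$ whenever $t\ge t_2$ and $\mu(\psi)=0$. Write $\phi=\bar\phi+\psi$ with $\bar\phi=\mu(\phi)$. Since $\mu(P_t\psi)=0$,
\[
\|P_t\phi\|_4^4\le\bar\phi^4+\tfrac32\bar\phi^2\|\psi\|_2^2+\tfrac12|\bar\phi|\,\|\psi\|_2^3+\tfrac1{16}\|\psi\|_2^4\le\big(\bar\phi^2+\|\psi\|_2^2\big)^2=\|\phi\|_2^4 .
\]
Constants give equality, which proves (iii).

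For (iv) we use the variational formula $\Ent(\pi|\mu)=\sup_\phi\{\pi(\phi)-\log\mu(e^\phi)\}$, where $\phi$ ranges over bounded measurable functions. Let $\mathcal Q=P_{t_2}$. Jensen's inequality and (iii) give $\mu(e^{2\mathcal Q\phi})\le\|\mathcal Qe^{\phi/2}\|_4^4\le\mu(e^\phi)^2$. Therefore
\[
\pi(\mathcal Q\phi)\le\tfrac12\Ent(\pi|\mu)+\tfrac12\log\mu(e^{2\mathcal Q\phi})\le\tfrac12\Ent(\pi|\mu)+\log\mu(e^\phi),
\]
and so $\Ent(\mathcal Q^*\pi|\mu)\le\frac12\Ent(\pi|\mu)$. Relative entropy is nonincreasing along the semigroup, so (iv) holds with $\delta=(\log2)/t_2$.
\end{proof}

\subsection{Optimality of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
In rescaled time, let $S_t$ be the supremum in the statement, and let $E_t(x)=\int|y|^2p_t(x,y)\,dy$. We have $\cL^-|x|^2=2\Tr(\sigma\sigma^T)-2Ax\cdot x$. It\^o's formula therefore gives $e^{-2\|A\|t}|x|^2\le E_t(x)\le|x|^2+C$. By the variational formula for entropy,
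\[
\gamma E_t(x)-\log\mu(V)\le\int p_t(x,y)\log k_t(x,y)\,dy\le S_t\big(1+|x|^2+E_t(x)\big).
\]
Dividing by $|x|^2$ and letting $|x|\to\infty$ gives $\gamma e^{-2\|A\|t}\le2S_t$.
\end{proof}

\section{Failure of uniform continuity}\label{sec:disc}

In this section we prove Theorem~\ref{thm:disc}. As usual for large divergence-free drifts \cite{BHN}, limit points of $f_\eps$ are first integrals of $N$ of class $H^1$. The field \eqref{eq:example} is chosen so that $y/|y|$ is such a first integral, although it is discontinuous.

A direct computation shows that $\grad\cdot N=N\cdot x=0$, and Assumption~\ref{A2} holds because $\sigma=I$. In polar coordinates $y=\varrho\vartheta$, with $\vartheta\in\mathbb S^2$,
\begin{equation}\label{eq:polar}
N\cdot\grad=z_2\varrho\,\partial_\varrho-3z_1z_2\,\partial_{z_1}+(3z_1^2-\varrho^2)\,\partial_{z_2}.
\end{equation}
Write $A=I+aS$. Then $\Tr S=0$ and $Sx\cdot x=\varrho^2\Upsilon(\vartheta)$, where $\Upsilon=\vartheta_1^2-\vartheta_2^2$ satisfies $-\Delta_{\mathbb S^2}\Upsilon=6\Upsilon$.

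Let $\gm$ be the standard Gaussian measure on $\R^5$. Let $\mathcal H=H^1(\gm)$, and consider its closed subspace $\mathcal I=\{\phi\in\mathcal H:N\cdot\grad\phi=0\}$. We use the Gaussian Poincar\'e inequality and the standard bounds
\begin{equation}\label{eq:hardy}
\big\||x|\phi\big\|_{L^2(\gm)}+\|\phi/\varrho\|_{L^2(\gm)}\le C\|\phi\|_{\mathcal H}.
\end{equation}
The second of these follows from Hardy's inequality in $\R^3$.

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
\textbf{Step 1: the limiting equation.} Let $0<a\le1/6$. For $0<\lambda\le1/3$ one has $\cL^*e^{-\lambda|x|^2}\le(5-\lambda|x|^2/3)e^{-\lambda|x|^2}$. Hence $\exp(5t-\frac\gamma8e^{t/3}|x|^2)$ is a supersolution for $\partial_t-\cL^*$ until $\frac\gamma8e^{t/3}$ reaches $1/3$. By \eqref{eq:stat}, stationarity and comparison, $f_\eps\le Ce^{-|x|^2/3}$.

It follows that $F_\eps=d\mu_\eps/d\gm$ satisfies $\brak xF_\eps\in L^2(\gm)$. For compactly supported $\phi\in\mathcal H$, stationarity reads
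\begin{equation}\label{eq:weak}
\int\big(\grad F_\eps+aF_\eps Sx+\eps^{-1}F_\eps N\big)\cdot\grad\phi\,d\gm=0 .
\end{equation}
Take $\phi=\chi_n^2F_\eps$, where $\chi_n$ is a radial cutoff at scale $n$. The term with $N$ vanishes. Letting $n\to\infty$, we find that $F_\eps\in\mathcal H$ and $\|\grad F_\eps\|_{L^2(\gm)}\le a\||x|F_\eps\|_{L^2(\gm)}$. Since $\int F_\eps\,d\gm=1$, the Poincar\'e inequality and \eqref{eq:hardy} give $\|F_\eps-1\|_{\mathcal H}\le Ca\|F_\eps\|_{\mathcal H}$. So for small $a$,
\begin{equation}\label{eq:close}
\|F_\eps-1\|_{\mathcal H}\le Ca,
\end{equation}
with an absolute constant $C$.

Thus every limit point of $\mu_\eps$ has the form $F\gm$, where $F$ is a weak limit in $\mathcal H$ of a sequence $F_{\eps_n}$ and also satisfies \eqref{eq:close}. Multiplying \eqref{eq:weak} by $\eps_n$ and passing to the limit shows that $F\in\mathcal I$. For $\phi\in\mathcal I$, the term with $N$ vanishes when \eqref{eq:weak} is tested with a radial cutoff times $\phi$. Passing to the limit and then removing the cutoff gives
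\begin{equation}\label{eq:limit}
\int(\grad F+aFSx)\cdot\grad\phi\,d\gm=0\qquad\text{for all }\phi\in\mathcal I .
\end{equation}

\textbf{Step 2: a consequence of continuity.} Define
\[
\Pi\phi(x)=-\|\Upsilon\|_{L^2(\mathbb S^2)}^{-2}\int_{\mathbb S^2}\phi(\varrho\vartheta,z_1,z_2)\,\Upsilon(\vartheta)\,d\vartheta .
\]
This operator annihilates functions independent of $\vartheta$, and commutes with $\partial_\varrho$, $\partial_{z_1}$ and $\partial_{z_2}$. It is therefore bounded on $\mathcal H$, and by \eqref{eq:polar} it preserves $\mathcal I$.

Suppose that $F\in\mathcal I$ is continuous on $B_1$. Then $F$ is constant along every orbit of $N$ in $B_1$. The set $\Sigma=\{z_1=0\}\cap B_1$ is invariant, and on it $\dot z_2=z_2^2-|x|^2$. So every orbit in $\Sigma$ with $y\ne0$ converges to $(0,0,-|x|)$. Hence $F|_\Sigma$ does not depend on $\vartheta$, and $\Pi F$ has zero trace on $\Sigma$.

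Now suppose that the first assertion of the theorem fails for a sequence $a_j\downarrow0$. Let $F^{(j)}$ be corresponding limits that are continuous on $B_1$. By \eqref{eq:close}, $F^{(j)}\to1$ in $\mathcal H$, and a subsequence of $(F^{(j)}-1)/a_j$ converges weakly to some $\Phi\in\mathcal I$. By \eqref{eq:limit} and Gaussian integration by parts,
\[
\int\grad\Phi\cdot\grad\phi\,d\gm=-\int Sx\cdot\grad\phi\,d\gm=-\int\varrho^2\Upsilon\phi\,d\gm\qquad\text{for all }\phi\in\mathcal I .
\]
The function $w=\Pi\Phi\in\mathcal I$ has zero trace on $\Sigma$, because this condition is weakly closed in $\mathcal H$. If $\psi\in\mathcal I$ is independent of $\vartheta$, then $\phi=\Upsilon\psi$ lies in $\mathcal I$ by \eqref{eq:polar} and \eqref{eq:hardy}. With this choice we get
\begin{equation}\label{eq:mode}
\int\Big(\grad w\cdot\grad\psi+\frac{6w\psi}{\varrho^2}\Big)d\gm=\int\varrho^2\psi\,d\gm .
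\end{equation}

\textbf{Step 3: contradiction.} Constants and truncations of $w$ are admissible in \eqref{eq:mode}. Taking $\psi=(-w)_+$ shows that $w\ge0$. For $s>0$ let $w_s=\min(w/s,1)$. Taking $\psi=(s-w)_+$ gives
\[
\int|\grad w_s|^2d\gm\le\frac6{s^2}\int\frac{w(s-w)_+}{\varrho^2}\,d\gm\le6\int_{\{0<w<s\}}\varrho^{-2}\,d\gm .
\]
Since $\varrho^{-2}\in L^1(\gm)$, the right-hand side tends to zero as $s\downarrow0$. So $w_s\to\mathbf 1_{\{w>0\}}$ in $\mathcal H$, and the limit is constant. Each $w_s$ has zero trace on $\Sigma$, so that constant is $0$. Hence $w=0$, which contradicts \eqref{eq:mode} with $\psi=1$.

The statement about equicontinuity follows from \eqref{eq:stat} and the Arzel\`a--Ascoli theorem.
\end{proof}

\appendix

\section{Qualitative properties}\label{sec:app}

Nothing in this appendix uses a sign condition on $A$.

\begin{lemma}\label{lem:brackets}
For every matrix $M$, the family $\{\pm N+Mx;Z_1,\dots,Z_r\}$ satisfies the parabolic H\"ormander condition at every point of $\R^d$.
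\end{lemma}

\begin{proof}
Consider an iterated bracket of $k$ copies of $N$, $j$ constant fields, and any number of linear fields. It is a homogeneous polynomial field of degree $1+k(m-1)-j$, and it vanishes if this number is negative. By Assumption~\ref{A2}, some $d$ elements of $\mathcal V(N)$ are linearly independent at the origin. They have degree zero, so they are constant. Replace $N$ by $\pm N+Mx$ in these brackets and expand. Each term containing $Mx$ has fewer copies of $N$, so it has negative degree and vanishes. Up to sign, the same constant fields therefore belong to $\mathcal V(\pm N+Mx)$.
\end{proof}

\begin{lemma}\label{lem:basic}
The diffusions generated by $\cL^\pm$ have the following properties.
\begin{enumerate}
\item[(a)] They do not explode, and $P^\pm_t\brak{\cdot}^2(x)\le e^{Ct}\brak x^2$.
\item[(b)] If $\Psi\ge0$ is of class $C^{1,2}$ on $[0,t]\times\R^d$ and $\partial_t\Psi\ge\cL^\pm\Psi$, then $P^\pm_t\Psi(0,\cdot)\le\Psi(t,\cdot)$. The same holds for the pair $\cL^*$, $P_t^*$.
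\item[(c)] They have transition densities $p^\pm\in C^\infty((0,\infty)\times\R^d\times\R^d)$, which satisfy \eqref{eq:dual} and both Kolmogorov equations.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $\cL^\pm\brak x^2\le C\brak x^2$, which is a consequence of \eqref{eq:radial}. For (b), the process $\Psi(t-s,x_s)$ is a nonnegative local supermartingale, and hence a supermartingale. The statement for $\cL^*$ then follows from \eqref{eq:dual}.

For (c), first multiply $N$ by a radial cutoff. The drift becomes globally Lipschitz, and \eqref{eq:radial} still holds. For each Brownian path, the time-$t$ flow associated with $\cL^-$ is then a diffeomorphism with Jacobian $e^{-t\Tr A}$. Its inverse is the flow associated with $\cL^+$, driven by the Brownian motion $s\mapsto W_{t-s}-W_t$. Changing variables and taking expectations gives
\[
\int\psi\,P^-_t\phi\,dx=e^{t\Tr A}\int\phi\,P^+_t\psi\,dx,\qquad\phi,\psi\in C_0^\infty(\R^d).
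\]
By (a) and dominated convergence, this identity persists when the cutoff is removed.

By It\^o's formula, each transition kernel solves its forward equation in the sense of distributions. By the identity above, each also solves its backward equation. The sum of the two equations is a parabolic equation in $(t,x,y)$, and it satisfies H\"ormander's bracket condition by Lemma~\ref{lem:brackets}. The kernels are therefore smooth by H\"ormander's theorem \cite{H67}; see \cite{IK} for this standard argument. Since solutions depend continuously on their initial condition, $p^\pm_t(x,\cdot)$ is the transition density for every $x$.
\end{proof}

\end{document}
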